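\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\par\bigskip\noindent #1\par\nopagebreak\smallskip\noindent\ignorespaces}
\newcommand{\sect}[1]{\par\vspace{1cm}\noindent{\bf #1}\par\nopagebreak\medskip\noindent\ignorespaces}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\noindent{\large A SHORT PROOF OF QUASIANALYTICITY AND O-MINIMALITY FOR THE PLANAR DIRICHLET PROBLEM WITH SEMIANALYTIC DATA}

\noindent\hrulefill
{\renewcommand{\thefootnote}{}\footnotetext{{\it Mathematics Subject Classification}. 03C64, 32B20, 35C20, 35J25, 30E15, 30D60.\\
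{\it Keywords and phrases}: Dirichlet problem, corners, quasianalytic classes, difference equations, o-minimal structures.}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{{\bf Abstract}}
{\it Kaiser proved that the solution of a planar Dirichlet problem with semianalytic data is, at a corner of positive angle, the real part of a function in Ilyashenko's quasianalytic class. He deduced that the solution is definable in an o-minimal structure when the corner angles are irrational multiples of $\pi$. We give a short proof of both theorems. The two boundary conditions at a corner combine to a difference equation, and one contour integral yields the asymptotic expansion directly on quadratic domains. No earlier result on corner asymptotics is used.}

\sect{Introduction}
Semianalytic sets and functions have strong finiteness properties, but solving a differential equation usually leads out of this category. One then asks whether the solution is at least definable in an o-minimal structure (see Van den Dries-Miller [5] for this framework). We consider this question for the Dirichlet problem. Throughout, $\Omega\subset\R^2$ is a bounded semianalytic domain with no isolated boundary point, $h\colon\partial\Omega\to\R$ is continuous and semianalytic, and $u$ is the Dirichlet solution: it is continuous on $\overline\Omega$, harmonic in $\Omega$ and equal to $h$ on $\partial\Omega$.

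The difficulty lies at the corners. Lehman [11] and Wasow [16], following Lewy [12], found asymptotic expansions in real powers of $z$ and integer powers of $\log z$ where two regular analytic arcs meet. Such an expansion on a sector does not determine the function. It does so if it holds on a quadratic domain of the Riemann surface of the logarithm, as Ilyashenko [6] showed in his work on limit cycles. We write $\Q^{\log}$ for the resulting quasianalytic class and $\Q$ for the subclass with no logarithms in the expansion. Kaiser [7] proved the following.

\head{THEOREM A}
{\it At a corner of $\Omega$ of angle $\theta>0$, the function $u$ is the real part of a function in $\Q^{\log}$. If $\theta/\pi$ is irrational, this function is in $\Q$.}

\medskip
The proof in [7] reduces to a corner between regular arcs and adapts Wasow's proof to Puiseux boundary values, which gives the expansion inside the corner. It then reflects in the successive images of the boundary. Each truncation of the expansion is carried through all these reflections, with recursive estimates for the constants.

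We work in a logarithmic chart $w$ in which the corner is a half-strip whose sides are asymptotic to $\im w=\pm\pi/2$. Let $u=\re f$. Two fixed reflections continue $f$ to a quadratic domain, and from them we keep only a polynomial bound. The boundary conditions then show that
\[
f(w+\pi i)-f(w-\pi i)
\]
has an expansion to a higher order than the one already known for $f$. A contour integral transfers this gain to $f$ itself, and induction finishes the proof. Wasow's theorem, the reduction to regular arcs and the recursive estimates for the truncations are not needed.

The ingredients have precedents. Continuation around a corner by repeated reflection is used in [11], [12], [7] and [8]. Gaining one order at a time from a model problem is the classical strategy for corners, see also Kondrat'ev [10]. Our Lemma 1.6 is a periodic form of the Cauchy-Heine argument (see Balser [2]). Peran et al.\ [14] use a homological equation on quadratic domains to obtain expansions in a linearization problem. What we add is the observation that the difference equation gives the existence of the expansion and its validity on quadratic domains in one step.

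Kaiser, Rolin and Speissegger [9] constructed an o-minimal structure $\R_\Q$ from $\Q$ and its analogues in several variables. Its expansion $\R_{\Q,\exp}$ by the exponential function is o-minimal by Speissegger [15]. The second theorem of [7] reads as follows.

\head{THEOREM B}
{\it If the angle of every singular corner of $\Omega$ is an irrational multiple of $\pi$, then $u$ is definable in $\R_{\Q,\exp}$.}

\medskip
At singular corners we deduce this from Theorem A as Kaiser does, using the closure properties established in [9]. At smooth boundary points an explicit series replaces the Riemann map, the Poisson integral and the integration theorem of Comte et al.\ [3] used in [7].

Section 1 introduces the function classes and solves the difference equation. Section 2 defines corners and turns them into half-strips. Section 3 contains the precise forms of Theorems A and B, their proofs and two applications.

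\head{{\it Notation}}
We identify $\R^2$ with $\C$ and put $\N_0=\{0,1,2,\dots\}$. The letters $x$ and $y$ always denote the real and imaginary parts of the variable $w$. For a holomorphic function $f$ we set
\[
f^*(w):=\overline{f(\overline w)},\qquad Df(w):=f(w+\pi i)-f(w-\pi i).
\]
Numbered statements of [7] refer to its arXiv version.

\sect{1. Quadratic domains and a difference equation}
We recall Ilyashenko's class, describe it in a logarithmic chart, and show how an expansion of $Df$ gives one of $f$.

\head{{\it Definition 1.1} (see [7, Section 1])}
Let $\mathbf L=\R_{>0}\times\R$ be the Riemann surface of the logarithm. For $z=(r,\varphi)$ put $|z|=r$, $\log z=\log r+i\varphi$ and $z^\alpha=e^{\alpha\log z}$. A domain in $\mathbf L$ is {\it quadratic} if it contains a set $\{r<c_1\exp(-c_2\sqrt{|\varphi|})\}$ with $c_1,c_2>0$.

A holomorphic function $f$ on a quadratic domain belongs to $\Q^{\log}$ if there are polynomials $P_\alpha$, $\alpha\ge0$, with $P_0$ constant, such that the following holds for every $R>0$. Only finitely many $P_\alpha$ with $\alpha\le R$ are nonzero, and
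\[
f(z)-\sum_{\alpha\le R}P_\alpha(\log z)z^\alpha=o(|z|^R)\qquad\text{as }|z|\to0
\]
on some quadratic domain, which may depend on $R$. If all $P_\alpha$ are constant, $f$ belongs to $\Q$.

\head{{\it Definition 1.2}}
For $a\ge1$ let
\[
U_a:=\{w\in\C\mid x>a\sqrt{1+|y|}\}.
\]
We consider holomorphic functions defined on some $U_a$, and identify two of them if they agree on some $U_a$. For $\beta\ge0$ let $\B_\beta$ be the space of those $f$ such that, for every real $b<\beta$, we have $f=O(e^{-bx})$ on some $U_a$.

\head{{\it Remark 1.3}}
a) A {\it logarithmic chart} is a coordinate $w=-\kappa\log z+ic$ on $\mathbf L$ with $\kappa>0$ and $c\in\R$. In such a chart the quadratic domains are exactly the domains that contain some $U_a$.

\smallskip\noindent
b) Given $a$ and $M$, the $M$-neighbourhood of $U_{a'}$ lies in $U_a$ for all large $a'$. With Cauchy's estimates it follows that $\B_\beta$ is stable under translations and differentiation. It is also stable under $f\mapsto f^*$.

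\smallskip\noindent
c) We have $\B_\beta\B_{\beta'}\subset\B_{\beta+\beta'}$ and $e^{-\lambda w}\B_\beta=\B_{\beta+\lambda}$ for $\lambda\ge0$. Since $|w|\le x+x^2$ on $U_a$, every holomorphic function of polynomial growth on some $U_a$ lies in $\B_0$.

\head{{\it Definition 1.4}}
Fix $\delta>0$ and let $\Lambda:=\N_0+\delta\N_0$. Let $\E$ be the complex vector space spanned by
\begin{itemize}
\item the functions $e^{-\lambda w}$ with $\lambda\in\Lambda$, if $\delta$ is irrational;
\item $1$ and the functions $w^me^{-\lambda w}$ with $m\in\N_0$, $\lambda\in\Lambda\setminus\{0\}$, if $\delta$ is rational.
\end{itemize}
We put $\A_\beta:=\E+\B_\beta$. By Remark 1.3 this is a subalgebra of $\A_0=\B_0$, stable under translations, differentiation and $f\mapsto f^*$. It contains the algebra $\C\{e^{-\delta w}\}$ of convergent power series in $e^{-\delta w}$. The constant term of such a series $\phi$ is denoted by $\phi(\infty)$. Note that $\phi-\phi(\infty)\in e^{-\delta w}\A_\beta$.

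\head{LEMMA 1.5}
a) {\it Suppose that $f\in\A_\beta$ for all $\beta$. Then, read in any logarithmic chart, $f\in\Q^{\log}$, and $f\in\Q$ if $\delta$ is irrational.}

\smallskip\noindent
b) {\it Let $f\in\A_\beta$, $\phi\in\C\{e^{-\delta w}\}$ and $c=\phi(\infty)$. Then}
\[
f(w+\phi(w))-f(w+c)\in e^{-\delta w}\A_\beta .
\]

\head{{\it Proof}}
a) A term $w^me^{-\lambda w}$ with $\lambda\ge\beta$ lies in $\B_\beta$. A nonzero finite sum of such terms with $\lambda<\beta$ does not, as its dominant term on the real axis shows. Hence there are unique polynomials $p_\lambda$, $\lambda\in\Lambda$, with $p_\lambda(w)e^{-\lambda w}\in\E$ and
\[
f-\sum_{\lambda<\beta}p_\lambda(w)e^{-\lambda w}\in\B_\beta\qquad\text{for all }\beta .
\]
Given $R>0$, choose $\beta>R$ such that $\Lambda$ has no point strictly between $R$ and $\beta$. The sum then runs over $\lambda\le R$, and the remainder is $o(e^{-Rx})$ on some $U_a$. Now substitute $w=-\kappa\log z+ic$.

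\smallskip\noindent
b) Write $\phi-c=e^{-\delta w}\psi$ with $\psi\in\C\{e^{-\delta w}\}$, and choose $m\ge1$ with $m\delta\ge\beta$. By Taylor's formula the difference equals
\[
\sum_{k=1}^m\frac{f^{(k)}(w+c)}{k!}\,e^{-k\delta w}\psi(w)^k+\rho(w).
\]
The sum is in $e^{-\delta w}\A_\beta$. Since $f^{(m+1)}\in\B_0$, the remainder $\rho$ is in $\B_{(m+1)\delta}\subset e^{-\delta w}\B_\beta$. \eop

\medskip
The next lemma says that a function which is periodic up to a small error is a Fourier polynomial up to an error of the same order.

\head{LEMMA 1.6}
{\it Let $\beta>0$ and $g\in\B_0$. If $Dg\in\B_\beta$, then $g\in\C[e^{-w}]+\B_\beta$.}

\head{{\it Proof}}
Let $N$ be the integer with $N-1<\beta\le N$, and let $N-1<b<\beta$. For $0\le n<N$ put
\[
c_n(w):=\frac1{2\pi i}\int_{w-\pi i}^{w+\pi i}g(s)e^{ns}\,ds .
\]
Then $c_n'=(-1)^ne^{nw}Dg/(2\pi i)=O(e^{(n-b)x})$ on some $U_a$. So $c_n(x+iy)$ tends, as $x\to\infty$, to a limit $\ell_n$ that does not depend on $y$. Subtracting $\sum_{n<N}\ell_ne^{-nw}$ from $g$ leaves $Dg$ unchanged and replaces $c_n$ by $c_n-\ell_n$. We may therefore assume that all $\ell_n$ vanish, and it remains to show that $g=O(e^{-bx})$ on some $U_{a'}$.

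Choose $a$ such that $g=O(e^{x/2})$ and $Dg=O(e^{-bx})$ on $U_a$. Put $\varepsilon:=(N-b)/(N+1)<1/2$ and
\[
K(s):=\frac{e^{Ns}}{e^s-1}=\sum_{n=0}^{N-1}e^{ns}+\frac1{e^s-1}.
\]
For $X>0$ let $\Pi$ be the rectangle $-(1-\varepsilon)x\le\re s\le X$, $|\im s|\le\pi$. If $w\in U_{a'}$, then $\varepsilon x+iy\in U_{\varepsilon a'}$. So by Remark 1.3 b) we can fix $a'\ge2$ such that $w+\Pi\subset U_a$ for all $w\in U_{a'}$ and all $X$. The only pole of $K$ in $\Pi$ is $0$, with residue $1$. Hence
\[
g(w)=\frac1{2\pi i}\int_{\partial\Pi}g(w+s)K(s)\,ds .
\]
For fixed $w$, the right side of $\Pi$ contributes $\sum_{n<N}e^{-nw}c_n(w+X)+O(e^{-X/2})$, which tends to $0$ as $X\to\infty$. The left side contributes
\[
O\big(e^{\varepsilon x/2}e^{-N(1-\varepsilon)x}\big)=O(e^{-bx}).
\]
As $K$ has period $2\pi i$, the two horizontal sides together contribute at most
\[
\int_{-(1-\varepsilon)x}^{X}|Dg(w+t)|\,\frac{e^{Nt}}{1+e^t}\,dt
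=O(e^{-bx})\int_{-\infty}^{\infty}\frac{e^{(N-b)t}}{1+e^t}\,dt ,
\]
and the last integral is finite because $0<N-b<1$. The constants in the last two estimates do not depend on $w$ or $X$. \eop

\head{PROPOSITION 1.7}
{\it Let $\beta\ge0$ and $f\in\B_0$. If $Df\in e^{-\delta w}\A_\beta$, then $f\in\A_{\beta+\delta}$.}

\head{{\it Proof}}
We first check that $e^{-\delta w}\E\subset D\E$. For a polynomial $p$ and $\lambda\in\delta+\Lambda$ we have $D(pe^{-\lambda w})=qe^{-\lambda w}$ with
\[
q(w)=e^{-\pi i\lambda}p(w+\pi i)-e^{\pi i\lambda}p(w-\pi i).
\]
The linear map $p\mapsto q$ preserves degrees if $\lambda\notin\Z$, and lowers positive degrees by exactly one if $\lambda\in\Z$. In both cases it maps $\C[w]$ onto itself. If $\delta$ is irrational, then no $\lambda\in\delta+\Lambda$ is an integer, so a constant $q$ comes from a constant $p$. This proves the inclusion.

Thus there is $P\in\E$ with $D(f-P)\in\B_{\beta+\delta}$. By Lemma 1.6, $f-P\in\C[e^{-w}]+\B_{\beta+\delta}$, and $\C[e^{-w}]\subset\E$. \eop

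\sect{2. Corners and half-strips}
We need two standard facts: bounded subanalytic sets have cell decompositions [5], and a bounded subanalytic function of $r>0$ is given for small $r$ by a convergent power series in $r^{1/d}$, for some integer $d\ge1$ [4, p.~192].

\head{{\it Remark 2.1}}
Let $0\in\partial\Omega$. Polar coordinates are subanalytic on bounded ranges, and $0$ is not isolated in $\partial\Omega$. So near $0$ the set $\partial\Omega\setminus\{0\}$ is a finite, nonempty union of disjoint arcs $\varphi=\varphi_j(r)$. Hence the germ of $\Omega$ at $0$ has finitely many components, and each is represented by a set
\begin{equation}
\{re^{i\varphi}\mid 0<r<r_0,\ \varphi_1(r)<\varphi<\varphi_2(r)\}.\label{sector}
\end{equation}
If there is only one arc, then $\varphi_2=\varphi_1+2\pi$. The four functions $\varphi_j(r)$ and $h(re^{i\varphi_j(r)})$, $j=1,2$, are bounded and subanalytic. So they are convergent real power series in $r^{1/d}$ for a common $d$.

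\head{{\it Definition 2.2}}
A {\it corner} of $\Omega$ at $0$ is a simply connected domain $C\subset\Omega$ that represents a component of the germ of $\Omega$ at $0$. We regard $C$ as a subset of $\mathbf L$ by choosing a branch of the argument, and take $\varphi_1,\varphi_2$ in (\ref{sector}) according to this branch. The {\it angle} of $C$ is $\theta:=\varphi_2(0)-\varphi_1(0)\in[0,2\pi]$. The corner is {\it singular} if $\partial C$ is not a real analytic manifold at $0$. Corners at other boundary points are defined by translation.

\head{{\it Remark 2.3}}
Let $\theta>0$. We use the logarithmic chart and the exponent
\[
w:=-\frac\pi\theta\Big(\log z-i\,\frac{\varphi_1(0)+\varphi_2(0)}2\Big),\qquad \delta:=\frac{\theta}{\pi d}.
\]
Then $r^{1/d}=e^{-\delta x}$, and $\delta$ is irrational if and only if $\theta/\pi$ is. The set (\ref{sector}) becomes a half-strip
\begin{equation}
S=\{w\mid x>x_0,\ \phi_-(x)<y<\phi_+(x)\},\label{strip}
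\end{equation}
and the boundary values become $u(x+i\phi_\pm(x))=h_\pm(x)$. Here
\begin{equation}
\phi_\pm,\,h_\pm\in\R\{e^{-\delta w}\},\qquad \phi_\pm(\infty)=\pm\pi/2,\qquad h_+(\infty)=h_-(\infty),\label{data}
\end{equation}
the last equality because $h$ is continuous at $0$.

\sect{3. Proofs of Theorems A and B}
The precise form of Theorem A is the following (this is [7, Theorem 3.2]).

\head{THEOREM 3.1}
{\it Let $C$ be a corner of $\Omega$ at $0$ of angle $\theta>0$. There are a quadratic domain $U\supset C$ and a holomorphic function $f$ on $U$ such that $f\in\Q^{\log}$ and $\re f=u$ on $C$. If $\theta/\pi$ is irrational, then $f\in\Q$.}

\medskip
We deduce it from a statement about half-strips.

\head{THEOREM 3.2}
{\it Let $S$, $\phi_\pm$ and $h_\pm$ be as in {\rm(\ref{strip})} and {\rm(\ref{data})}. Let $f$ be holomorphic on $S$. Suppose that $\re f$ is bounded and extends continuously to the two sides $y=\phi_\pm(x)$, with values $h_\pm(x)$. Then $f|_{S\cap U_a}$ extends holomorphically to $U_a$ for large $a$, and $f\in\A_\beta$ for all $\beta\ge0$.}

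\head{{\it Proof of Theorem 3.1 from Theorem 3.2}}
As $C$ is simply connected, $u=\re f$ for a holomorphic function $f$ on $C$. In the chart of Remark 2.3 we have $C\cap U_a=S\cap U_a$ for large $a$. So Theorem 3.2 extends $f$ to $U:=C\cup U_a$, and Lemma 1.5 a) gives the assertion. \eop

\head{{\it Proof of Theorem 3.2}}
{\bf Step 1:} {\it $f$ extends to some $U_a$, and $f\in\B_0$.}

\smallskip\noindent
Everything in this step takes place in a half-plane where $x$ is sufficiently large. The maps $\gamma_\pm(w):=w+i\phi_\pm(w)$ satisfy
\[
\gamma_\pm(w)=w\pm\pi i/2+O(e^{-\delta x}),\qquad \gamma_\pm'(w)=1+O(e^{-\delta x}).
\]
So they are injective, and by Rouch\'e's theorem they have inverses $w\mp\pi i/2+O(e^{-\delta x})$ on a right half-plane. They map the real axis onto the two sides of $S$. The reflections in these sides are the antiholomorphic maps
\[
\sigma_\pm(w):=\gamma_\pm\Big(\overline{\gamma_\pm^{-1}(w)}\Big)=\overline w\pm\pi i+O(e^{-\delta x}).
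\]

We first reflect once. Being injective, $\gamma_+$ maps the points with $y<0$ below the upper side of $S$, and those with $y>0$ above it. So $F:=f\circ\gamma_+-h_+$ is holomorphic for $-3\pi/4<y<0$, and $\re F$ tends to $0$ at the real axis. By the reflection principle [1, Chapter 4, \S6.5], $F$ extends to $|y|<3\pi/4$ with $F=-F^*$. Hence $(F+h_+)\circ\gamma_+^{-1}$ continues $f$ to $0<y<\pi$. The lower side is treated in the same way. Now $f$ is holomorphic for $|y|<\pi$, and the relation $F=-F^*$ reads
\begin{equation}
f(w)=2h_\pm(\gamma_\pm^{-1}(w))-\overline{f(\sigma_\pm(w))}\qquad\text{for }\pi/4<\pm y<\pi.\label{refl}
\end{equation}
The first term on the right is holomorphic on a right half-plane and bounded there, say by $M$. The points with $|y|<\pi$ outside $\overline S$ are reflected into $S$, so $\re f$ is still bounded.

Next we iterate (\ref{refl}). Let $a$ be large, let $w\in U_a$ with $\pm y>3\pi/4$, and write $\sigma_\pm(w)=x'+iy'$. Since $\big|\pi-|y|\big|\le|y|-\pi/2$ and $xe^{-\delta x}\to0$, we have
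\[
|y'|\le|y|-1,\qquad x'^2\ge x^2-1>a^2(1+|y|)-1\ge a^2(1+|y'|).
\]
Thus $\sigma_\pm$ keeps $w$ in $U_a$ and lowers $|y|$ by at least $1$. Put $V_t:=U_a\cap\{|y|<t\}$, and suppose that $f$ has been continued to $V_t$ for some $t\ge\pi$. The right-hand side of (\ref{refl}) is then holomorphic on $U_a\cap\{3\pi/4<\pm y<t+1\}$. The intersection of this set with $V_t$ is connected, so the right-hand side agrees there with $f$ by the identity theorem. This continues $f$ to $V_{t+1}$, and the supremum of $|\re f|$ grows by at most $M$.

By induction $f$ is holomorphic on $U_a$ and $\re f=O(1+|y|)$. The estimate $|f'(w)|\le2\sup_{|s-w|<1}|\re f(s)|$ gives $f'=O(1+|y|)$ on some $U_{a'}$. Integrating along the real axis and then vertically, we get $f=O(|w|^2)$ there. So $f\in\B_0$.

\medskip\noindent
{\bf Step 2:} {\it If $f\in\A_\beta$, then $f\in\A_{\beta+\delta}$.}

\smallskip\noindent
For large real $w$ the boundary conditions say that
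\[
f(w+i\phi_\pm(w))+f^*(w-i\phi_\pm(w))=2h_\pm(w).
\]
By the identity theorem this holds on some $U_a$. Let $c:=2h_+(\infty)=2h_-(\infty)$. Lemma 1.5 b), applied to $f$ and $f^*$, gives
\[
f(w\pm\pi i/2)+f^*(w\mp\pi i/2)-c\in e^{-\delta w}\A_\beta .
\]
Translating by $\pm\pi i/2$ we obtain
\[
f(w\pm\pi i)+f^*(w)-c\in e^{-\delta w}\A_\beta .
\]
The difference of these two relations is $Df\in e^{-\delta w}\A_\beta$. By Proposition 1.7, $f\in\A_{\beta+\delta}$.

\medskip
Since $\A_0=\B_0$, the two steps give $f\in\A_{n\delta}$ for all $n\in\N_0$. The spaces $\A_\beta$ decrease with $\beta$, so the theorem follows. \eop

\bigskip
For Theorem B we need the following properties of $\R_\Q$ from [9]. This structure expands $\R_{\rm an}$, the real field with restricted analytic functions. Among the classes used in its construction is a $\C$-algebra $\Q^2_1$ of germs of holomorphic functions $G(z,\eta)$, where $z$ ranges over a quadratic domain and $\eta$ over a disc around $0\in\C$.

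\head{{\it Fact 3.3}}
a) If $g\in\Q$, then $g(z(1+\eta))\in\Q^2_1$. (Add a dummy variable and apply a regular blow-up substitution: [9, Remarks 5.2, Lemma 5.5, Proposition 5.15].)

\smallskip\noindent
b) If $G\in\Q^2_1$ and $k\in\C\{\eta\}$ with $k(0)=0$, then $G(z,k(\eta))\in\Q^2_1$ [9, Proposition 5.10].

\smallskip\noindent
c) If $G\in\Q^2_1$ is real for positive $z$ and real $\eta$, then its restriction to $]0,\varepsilon[\,\times\,]-\varepsilon,\varepsilon[$ is definable in $\R_\Q$ for some $\varepsilon>0$ [9, Section 7, in particular Proposition 7.3].

\medskip
The argument for the next proposition is Kaiser's [7, Proposition 3.8]; see also Mirabi [13].

\head{PROPOSITION 3.4}
{\it Let $f\in\Q$ and let $I$ be a compact interval. Then $(r,\varphi)\mapsto\re f(r,\varphi)$ is definable in $\R_\Q$ on $]0,\varepsilon[\,\times I$ for some $\varepsilon>0$.}

\head{{\it Proof}}
Let $\varphi_0\in I$. It is immediate from Definition 1.1 that $g(r,\varphi):=f(r,\varphi_0+\varphi)$ and $\tilde g(r,\varphi):=\overline{g(r,-\varphi)}$ are in $\Q$. By Fact 3.3 a) and b) with $k(\eta)=e^{\pm i\eta}-1$, the function
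\[
G(z,\eta):=\tfrac12\big(g(ze^{i\eta})+\tilde g(ze^{-i\eta})\big)
\]
is in $\Q^2_1$. For $z=r>0$ and real $\eta$ it equals $\re f(r,\varphi_0+\eta)$. Apply Fact 3.3 c) and the compactness of $I$. \eop

\head{PROPOSITION 3.5}
{\it Let $v$ be harmonic on an upper half-disc centred at $0$ and continuous on its closure. Suppose that $v(t)$ and $v(-t)$ are convergent Puiseux series for small $t\ge0$. Then $v$ is definable in $\R_{\rm an,exp}$ on a smaller half-disc.}

\head{{\it Proof}}
Write $v(t)=\sum a_\lambda t^\lambda$ and $v(-t)=\sum b_\lambda t^\lambda$ with $\lambda\in\frac1d\N_0$. We have $a_0=b_0$. Put
\[
g_\lambda(z):=\begin{cases}
\Big(a_\lambda+i\,\dfrac{a_\lambda\cos\pi\lambda-b_\lambda}{\sin\pi\lambda}\Big)z^\lambda,&\lambda\notin\Z,\\[3mm]
\Big(a_\lambda+i\,\dfrac{a_\lambda-(-1)^\lambda b_\lambda}{\pi}\log z\Big)z^\lambda,&\lambda\in\Z,
\end{cases}
\]
where $0\le\arg z\le\pi$. Then $\re g_\lambda(t)=a_\lambda t^\lambda$ and $\re g_\lambda(-t)=b_\lambda t^\lambda$ for $t>0$. In the first case $|\sin\pi\lambda|\ge\sin(\pi/d)>0$. Hence
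\[
g:=\sum_\lambda g_\lambda=A(z^{1/d})+B(z)\log z
\]
with convergent power series $A,B$ and $B(0)=0$. So $\re g$ is continuous up to the real axis and definable in $\R_{\rm an,exp}$ near $0$. The function $v-\re g$ vanishes on the real axis near $0$, so it extends harmonically to a disc around $0$ by reflection. In particular it is real analytic there. \eop

\medskip
We can now prove Theorem B in the form of [7, Theorem 3.9]. No condition is imposed on the nonsingular corners, even at singular points of $\partial\Omega$.

\head{THEOREM 3.6}
{\it Suppose that every singular corner of $\Omega$ has its angle in $\pi(\R\setminus\mathbb Q)$. Then $u$ is definable in $\R_{\Q,\exp}$.}

\head{{\it Proof}}
Since $\overline\Omega$ is compact and $u$ is continuous, it suffices to show that $u|_\Omega$ is definable near each point of $\overline\Omega$. At interior points $u$ is real analytic. At a boundary point, which we take to be $0$, it suffices to treat each of the finitely many sets (\ref{sector}). Let $C$ be one of them.

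\smallskip\noindent
Case 1: $C$ is singular. Its angle is then positive and an irrational multiple of $\pi$. By Theorem 3.1, $u=\re f$ on $C$ with $f\in\Q$. The argument $\varphi$ is bounded on $C$, and polar coordinates are definable in $\R_{\rm an}$ for bounded $\varphi$. So Proposition 3.4 shows that $u|_C$ is definable near $0$.

\smallskip\noindent
Case 2: $C$ is not singular. Complexifying an analytic parametrization of $\partial C$, we get a biholomorphic germ $\psi$ at $0$ that maps the germ of the upper half-plane onto that of $C$. Near $0$ the map $\psi$ is definable in $\R_{\rm an}$. The function $u\circ\psi$ has subanalytic boundary values on the real axis, so Proposition 3.5 applies to it. \eop

\medskip
The two applications given in [7] follow as well.

\head{COROLLARY 3.7}
a) {\it Under the hypothesis of Theorem 3.6, the Green function of $\Omega$ with a given pole $p\in\Omega$ is definable in $\R_{\Q,\exp}$.}

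\smallskip\noindent
b) {\it If $\Omega$ is semilinear, then $u$ is definable in $\R_{\Q,\exp}$, whatever the angles are.}

\head{{\it Proof}}
a) The Green function is $u-\log|z-p|$, where $u$ is the Dirichlet solution for the semianalytic boundary function $\log|z-p|$.

\smallskip\noindent
b) The only corners not covered by the proof of Theorem 3.6 are straight sectors whose angle $\theta>0$ is a rational multiple of $\pi$. After a rotation, the semialgebraic map $z\mapsto z^{\pi/\theta}$ turns such a sector into a half-disc and keeps the boundary values Puiseux. Proposition 3.5 applies. \eop

\end{document}
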